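# On the Spinor Representation of Closed Surfaces with Prescribed Mean Curvature

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A surface in $\mathbb R^3$ can be recovered from a single spinor field. Let $(M,g)$ be an oriented Riemannian surface with a spin structure and let $H$ be a smooth function on it. By Friedrich's theorem ([Fr], Theorem 1), the solutions of

$$D(\varphi)=H\varphi,\qquad |\varphi|\equiv 1 \tag{$*$}$$

correspond to isometric immersions of the *universal covering* of $M$ with mean curvature $H$. The immersion is the integral of a period form which is quadratic in $\varphi$. If this form is exact, $\varphi$ is called *exact*, and $M$ itself is immersed. After a conformal change, an eigenspinor *without zeros* gives an immersion in the same way ([Fr], Theorem 2).

The correspondence has been extended to other ambient spaces and to higher dimensions (see [Mo], [LR], [BLR], [FL]). All these theorems assume that the spinor field is given. To apply them to a closed surface one must find a solution, exclude its zeros and make its periods vanish. The question for which $H$ this can be done is posed in [An] and, for the sphere, in [Xu].

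The known answers are partial. Every closed Riemann surface has a conformal embedding ([Ga], [Rü]), but with no control of $H$. Generic metrics have eigenspinors without zeros ([He]), but with no control of the periods. Under an eigenvalue inequality, Ammann [Am] obtains constant mean curvature surfaces, which may have periods and branch points. On the sphere there is an obstruction ([AHO]), and Anderson [An] realizes any $H>0$ up to an affine function by a branched immersion. Also on the sphere, Isobe [Is] treats certain nearly constant functions, and Xu [Xu] realizes a $C^1$-dense class of positive functions by embeddings. For positive genus, existence is left open in [An].

In this paper we remove the existence hypothesis, the hypothesis on the zeros and the passage to the covering, in every genus. We prove:

> *Let $M$ be a closed Riemann surface with a spin structure and let $H$ be any non-constant smooth function. There are a diffeomorphism $\psi$, arbitrarily $C^0$-close to the identity, and a conformal immersion $M\to\mathbb R^3$ which induces the spin structure and has mean curvature $H\circ\psi$.*

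We also show that neither "non-constant" nor $\psi$ can be dropped. For closed surfaces this adds to the three equivalent conditions of [Fr] a fourth one, which involves only $H$ (Theorem 2).

The construction starts from a meromorphic spinor $\xi$ with exact square, $\xi^2=dh$. Such spinors were used by Artebani and Pirola [AP]. The function $h$ is a branched covering of the round sphere, hence a solution with constant $H$, without periods, but with zeros. We shrink this covering until most of $M$ lies in a tiny cap. There the Dirac equation with an arbitrary potential is a regular perturbation of the Cauchy–Riemann equation, and the first-order term can be chosen to remove the zeros. The periods are controlled by the implicit function theorem, as is usual for minimal surfaces (see [AFL]). That branch points can be resolved by Enneper-type surfaces is observed in [An]. An error remains in one small disc. We absorb it by the diffeomorphism argument of Kazdan and Warner [KW], and we restore the conformal class by a fixed point argument in Teichmüller space, an idea of Garsia [Ga].

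## 2. The Dirac Equation on a Riemann Surface.

Throughout, $M$ is a closed connected Riemann surface of genus $\gamma$. A spin structure is a holomorphic line bundle $S$ with $S\otimes S=K$. Spin structures correspond bijectively to regular homotopy classes of immersions $M\to\mathbb R^3$ (see [CKPPS]).

For an immersion $f$ with oriented unit normal $N$ we define $H_f$ by $\Delta f=2H_fN$, where $\Delta=\operatorname{div}\operatorname{grad}$. For real $\lambda\neq0$ the immersion $\lambda f$ has the same conformal and spin structure and has mean curvature $H_f/\lambda$. In particular the sign convention does not affect our results.

Following [KS], we write a spinor field as a pair $s=(s_1,s_2)$ of smooth sections of $S$, and we put $|s|^2=|s_1|^2+|s_2|^2$. The conformally invariant form of $(*)$ is

$$\bar\partial s_1=-\tfrac12H|s|^2\,\bar s_2,\qquad \bar\partial s_2=\tfrac12H|s|^2\,\bar s_1 . \tag{1}$$

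The period form takes values in $\mathbb C\oplus\mathbb R=\mathbb R^3$:

$$\theta(s)=\big(s_1^2-\overline{s_2^2},\ 2\operatorname{Re}(s_1s_2)\big).$$

We recall the representation theorem in this notation.

**Proposition 1** ([Fr], [KS])**:** *If $s$ solves (1) on an open set, then $\theta(s)$ is closed there. If $s$ has no zeros and $\theta(s)=df$, then $f$ is a conformal immersion with mean curvature $H$ which induces the spin structure $S$.*

**Proof:** In a coordinate $z$ put $U=\frac12H|s|^2$. Then (1) gives

$$\partial_{\bar z}(s_1^2)=-2Us_1\bar s_2=-\partial_z(\bar s_2^2),\qquad \partial_{\bar z}(s_1s_2)=U(|s_1|^2-|s_2|^2)\in\mathbb R .$$

So $\theta(s)$ is closed. The induced metric is $|s|^4|dz|^2$, and $f_{z\bar z}=U|s|^2N$ with $N=|s|^{-2}(-2s_1\bar s_2,|s_1|^2-|s_2|^2)$. Hence $H_f=H$. The induced spin structure is the one in which $\partial f$ has this quadratic form. ∎

The basic example is

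$$\Pi(w)=\frac{(w,|w|^2)}{1+|w|^2},$$

a conformal parametrization of a sphere with $H=2$. It satisfies $\Pi(1/w)=R(\Pi(w))$ for the orientation preserving motion $R(\zeta,u)=(\bar\zeta,1-u)$.

Let $\mathcal T$ be the Teichmüller space of $M$ and $d$ its real dimension. A Beltrami coefficient $\mu$ with $\|\mu\|_\infty<1$ determines a point $\tau(\mu)\in\mathcal T$. We write $\mu(f)$ for the coefficient of the metric induced by an immersion $f$. We use two classical facts (see [Ah], [EE]).

- **(T1)** The map $\tau$ is a smooth submersion for the sup norm. The cotangent spaces of $\mathcal T$ are the spaces of holomorphic quadratic differentials.
- **(T2)** If $\mu$ is smooth and $\tau(\mu)=\tau(0)$, there is a biholomorphic map $M\to(M,\mu)$ isotopic to the identity. It can be chosen to tend uniformly to the identity as $\|\mu\|_\infty\to0$. (This is the compactness of normalized quasiconformal maps.)

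Fix $p\in M$ and a small coordinate disc with coordinate $z$, $z(p)=0$. Fix loops $\ell_1,\dots,\ell_{2\gamma}$ outside the disc which generate $H_1(M\setminus\{p\})$. A holomorphic quadratic differential which vanishes on an open set is zero. So by (T1) there are smooth coefficients $\mu_t$, linear in $t\in\mathbb R^d$ and zero on the disc, such that $t\mapsto\tau(\mu_t)$ is a local diffeomorphism at $0$. We use $t$ as a coordinate on $\mathcal T$. If $\gamma=0$ there is no parameter $t$.

The $(1,0)$-forms of $\mu_t$ are locally the multiples of $dz+\mu_t\,d\bar z$. This identifies the canonical bundle of $(M,\mu_t)$ with $K$ as a smooth bundle, and so gives $S$ a holomorphic structure $\bar\partial_t$. The operators $\bar\partial_t$ and the products occurring in (1) and in $\theta$ depend smoothly on $t$. On the disc they do not depend on $t$.

## 3. Meromorphic Spinors with Exact Square.

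Let $V_n=H^0(M,S(np))$. For $n\ge\max(\gamma,1)$, Riemann–Roch gives $H^1(M,S(np))=0$ and $\dim V_n=n$. For $\xi\in V_n$ define

$$P_\xi:V_n\to\mathbb C^{2\gamma},\qquad P_\xi(a)=\Big(\oint_{\ell_j}\xi a\Big)_j .$$

For such $n$ we call $\xi\in V_n$ *regular* if

- a.) $\xi$ has a pole of order exactly $n$ at $p$, and $P_\xi(\xi)=0$;
- b.) $P_\xi$ is surjective;
- c.) $\ker P_\xi$ contains a section $\beta$ which has no zero in common with $\xi$ on $M\setminus\{p\}$.

By a.) we have $\xi^2=dh$ for a meromorphic function $h$ whose only pole is $p$, of order $m=2n-1$.

**Proposition 2:** *For every $M$, $S$ and $p$ there is a regular section.*

**Proof:** As in [AP], the $2\gamma$ homogeneous quadratic equations $P_\xi(\xi)=0$ have a solution $\xi_0\ne0$ in $V_{2\gamma+1}$.

Let $\mathcal O$ be the ring of meromorphic functions which are holomorphic off $p$. By Riemann–Roch, elements of $\mathcal O$ attain arbitrary finite jets at finitely many points of $M\setminus\{p\}$. Moreover, $H^0(K(kp))/d\,H^0((k-1)p)$ has dimension $2\gamma$ for large $k$, and the period map is injective on this quotient. So every vector of $\mathbb C^{2\gamma}$ is the period vector of a meromorphic form $\omega$ which is holomorphic off $p$.

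Given such an $\omega$, choose $v\in\mathcal O$ so that $(\omega-dv)/\xi_0$ is holomorphic off $p$. This shows that $P_{\xi_0}$ is surjective on $V_{n-1}$ for large $n$. Next choose $v\in\mathcal O$ so that $dv$ vanishes at each zero of $\xi_0$ in $M\setminus\{p\}$ to exactly the same order as $\xi_0$. Then $\beta_0=dv/\xi_0$ is non-zero at these points and $P_{\xi_0}(\beta_0)=0$. Fix $n>2\gamma+1$ so large that $\beta_0\in V_{n-1}$ and $P_{\xi_0}$ is surjective on $V_{n-1}$.

By counting dimensions, $\ker P_{\xi_0}$ contains some $\beta_1\in V_n\setminus V_{n-1}$. For small $\epsilon\neq0$ the sections $\xi_0$ and $\beta=\beta_0+\epsilon\beta_1$ of $S(np)$ have no common zero on all of $M$.

Near $\xi_0$ the set $\{\xi\in V_n:P_\xi(\xi)=0\}$ is a manifold, with tangent space $\ker P_{\xi_0}\not\subset V_{n-1}$. It therefore contains points $\xi\notin V_{n-1}$ arbitrarily close to $\xi_0$. For these, $P_\xi$ is surjective and its kernel contains a section close to $\beta$. Since $M$ is compact, c.) holds. ∎

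## 4. Perturbation of a Branched Covering of the Sphere.

The map $\Pi(\sigma h)$, $\sigma>0$, is a branched conformal immersion with $H=2$. We first prescribe the mean curvature away from $p$ and remove all branch points except $p$.

**Proposition 3:** *Let $\xi\in V_n$ be regular, $\xi^2=dh$, $m=2n-1$, and let $H$ be a smooth function which equals $2$ near $p$. There are $r_0>0$ and a continuous family of meromorphic functions $h_t$ on $(M,\mu_t)$, $|t|\le r_0$, with $h_0=h$ and with a single pole of order $m$ at $p$, such that the following holds.*

*Let $\eta>0$. For every sufficiently small $\rho>0$, and then for every sufficiently small $\sigma>0$, there are smooth maps $f_t:M\to\mathbb R^3$, continuous in $t$ for the $C^4$-topology, with these properties:*

- *a.) Outside $\{|z|<2\rho\}$, $f_t$ is a $\mu_t$-conformal immersion with mean curvature $H$ and spin structure $S$.*
- *b.) On $\{\rho\le|z|\le2\rho\}$, $f_t$ is an immersion with $|H_{f_t}-2|<\eta$ and $|\mu(f_t)|<\eta$.*
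- *c.) On $\{|z|\le\rho\}$, $f_t=\Pi(\sigma h_t)$, and $h_t$ and $dh_t$ have no zeros there.*

**Proof:** *The first-order term.* Let $X$ be the space of $C^{4,1/2}$-sections of $L=S(np)$, and $Y$ the space of $C^{3,1/2}$-sections of $L\otimes\bar K$. Since $H^1(M,L)=0$ and $P_\xi$ is surjective, the map

$$X\to Y\times\mathbb C^{2\gamma},\qquad a\mapsto\Big(\bar\partial a,\oint_{\ell_j}\xi a\Big)$$

is surjective. Its kernel is finite-dimensional. Apply the implicit function theorem to $a\mapsto(\bar\partial_ta,\oint_{\ell_j}a^2)$ at $a=\xi$. We obtain a smooth family of $\bar\partial_t$-holomorphic sections $\xi_t\in X$ with $\xi_0=\xi$ and $\xi_t^2=dh_t$. For small $t$ the pole of $\xi_t$ has order exactly $n$, and

$$\Lambda_t(a)=\Big(\bar\partial_ta,\oint_{\ell_j}\xi_ta\Big)$$

has a right inverse depending smoothly on $t$.

Since $H-2$ vanishes near $p$, we can solve

$$\Lambda_t(e_t)=\big(\tfrac12(H-2)|\xi_t|^2\bar\xi_t,\ 0\big)$$

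with $e_t\in X$ smooth in $t$ and with any solution $e_0$ as initial value. Adding a suitable multiple of $\beta$, we arrange that $e_0$ is non-zero at the finitely many zeros of $\xi$. Choose $r_0$ so small that $\xi_t$ and $e_t$ have no common zero for $|t|\le r_0$. All estimates below are uniform in these $t$.

On $M\setminus\{p\}$ put $b_t=\bar h_t\,\xi_t+e_t$. Then $\xi_t$ and $b_t$ have no common zero, and

$$\bar\partial_tb_t=\tfrac12H|\xi_t|^2\bar\xi_t. \tag{2}$$

In a holomorphic coordinate the $\bar\partial_t$-derivative of the coefficient of $\xi_te_t$ is real. So $2\operatorname{Re}(\xi_te_t)$ is closed. Its periods vanish, so it equals $dv_t$ for a function $v_t$, and

$$2\operatorname{Re}(\xi_tb_t)=d\,(|h_t|^2+v_t).$$

Near $p$ the form $\xi_te_t$ is meromorphic with a pole of order at most $m+1$. Hence $v_t$ is harmonic there, and

$$|v_t|\le C|z|^{-m},\qquad |\nabla v_t|\le C|z|^{-m-1},\qquad |h_t'|\ge C^{-1}|z|^{-m-1}.$$

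Let $\chi$ be a cut-off function of $|z|/\rho$ which is $0$ for $|z|\le\rho$ and $1$ for $|z|\ge2\rho$. On the annulus $\mathcal A=\{\rho\le|z|\le2\rho\}$ we get $|\Delta(\chi v_t)|\le C\rho^{-m-2}\le C'\rho^m|h_t'|^2$, where $\Delta$ is the flat Laplacian in $z$. Fix $\rho$ so small that

$$|\Delta(\chi v_t)|\le\eta\,|h_t'|^2\quad\text{on }\mathcal A, \tag{3}$$

and that $H=2$, $h_t\neq0$ and $h_t'\ne0$ for $0<|z|\le2\rho$. From now on constants may depend on $\rho$, but not on $\sigma$.

*The exact solution.* Let $M_\rho=M\setminus\{|z|<\rho/2\}$, and let $\chi_0$ be a smooth function which is $1$ on $M_\rho$ and $0$ near $p$. For $a=(a_1,a_2)\in X^2$ put

$$s_1=\xi_t+a_1,\qquad s_2=\sigma b_t+a_2 .$$

Consider the system

$$\begin{aligned}
\bar\partial_ta_1+\tfrac{\sigma}2\chi_0H|s|^2\bar s_2&=0,\\
\bar\partial_ta_2-\tfrac{\sigma}2\chi_0H\big(|s|^2\bar s_1-|\xi_t|^2\bar\xi_t\big)&=0,\\
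\oint_{\ell_j}\theta(s)&=0 .
\end{aligned} \tag{4}$$

The left side is a smooth function of $(a,\sigma,t)$ with values in $Y^2\times\mathbb R^{6\gamma}$. At $a=0$ it is $O(\sigma^2)$, because $\xi_t^2$ and $\operatorname{Re}(\xi_tb_t)$ are exact. Its derivative in $a$ at $a=0$, $\sigma=0$ is

$$a\mapsto\Big(\bar\partial_ta_1,\ \bar\partial_ta_2,\ 2\oint_{\ell_j}\xi_ta_1,\ 2\operatorname{Re}\oint_{\ell_j}\xi_ta_2\Big).$$

The right inverse of $\Lambda_t$ gives a right inverse of this map. So for small $\sigma$ the implicit function theorem gives a solution of (4), continuous in $t$, with $\|a\|\le C\sigma^2$.

By (2), on $M_\rho$ the pair $s$ solves (1) with $\sigma H$ in place of $H$. It is smooth in the interior by elliptic regularity. It has no zeros for small $\sigma$, since on $M_\rho$

$$|s|\ \ge\ \sigma\min_{M_\rho}\big(|\xi_t|^2+|b_t|^2\big)^{1/2}-C\sigma^2>0 .$$

The loops $\ell_j$ generate $H_1(M_\rho)$, so $\theta(s)=dF_t$. By Proposition 1, $F_t$ is a $\mu_t$-conformal immersion with mean curvature $\sigma H$ and spin structure $S$. With suitable constants of integration,

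$$F_t=\big(h_t,\ \sigma(|h_t|^2+v_t)\big)+O(\sigma^2)\quad\text{in }C^4(M_\rho).$$

*Closing the surface.* On $\mathcal A$ we have $\sigma^{-1}\Pi(\sigma h_t)=(h_t,\sigma|h_t|^2)+O(\sigma^2)$. Define

$$f_t=\chi\,\sigma F_t+(1-\chi)\,\Pi(\sigma h_t).$$

Then a.) and c.) hold. On $\mathcal A$,

$$\sigma^{-1}f_t=\big(h_t,\ \sigma(|h_t|^2+\chi v_t)\big)+O(\sigma^2)\quad\text{in }C^2 .$$

This is a small perturbation of the planar immersion $(h_t,0)$. Its metric is $|h_t'|^2|dz|^2+O(\sigma^2)$, and its mean curvature is $\sigma\Delta(|h_t|^2+\chi v_t)/(2|h_t'|^2)+O(\sigma^2)$. Since $\Delta|h_t|^2=4|h_t'|^2$, we obtain

$$H_{f_t}=2+\frac{\Delta(\chi v_t)}{2|h_t'|^2}+O(\sigma),\qquad \mu(f_t)=O(\sigma^2).$$

Together with (3) this gives b.). ∎

The last branch point is removed by applying Proposition 3 a second time, now to the Riemann sphere.

**Proposition 4:** *Let $H$ be a smooth function which equals $2$ on a neighbourhood $U$ of $p$. There is $r_0>0$ such that for every $\eta>0$ there are smooth immersions $f_t:M\to\mathbb R^3$, $|t|\le r_0$, continuous in $t$ for the $C^4$-topology and inducing the spin structure $S$, with*

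$$H_{f_t}=H\ \text{ outside }U,\qquad |H_{f_t}-2|<\eta\ \text{ on }U,\qquad \|\mu(f_t)-\mu_t\|_\infty<\eta .$$

**Proof:** Take the maps $f_t$ given by Propositions 2 and 3, with $\{|z|\le2\rho\}\subset U$. On $\{|z|\le\rho\}$ the functions

$$w_t=z\,(\sigma z^mh_t)^{-1/m}$$

are holomorphic, have non-vanishing derivative, and can be chosen continuous in $t$. There we have $f_t=\Pi(w_t^{-m})=R(\Pi(w_t^m))$. Choose $\delta>0$ such that $|w_t|>\delta$ on $\{|z|=\rho\}$ for all $t$.

Now consider the Riemann sphere with coordinate $w$ and marked point $\infty$. The section $\sqrt m\,w^{n-1}\sqrt{dw}$ has square $d(w^m)$ and is regular, with $\beta=\sqrt{dw}$. Apply Proposition 3 to it, with $H\equiv2$. We obtain $\rho'>0$ and, for each small $\sigma'$, an immersion $k':\mathbb C\to\mathbb R^3$ with

$$|H_{k'}-2|<\eta,\qquad |\mu(k')|<\eta,\qquad k'(w)=\Pi(\sigma'w^m)\ \text{ for }|w|\ge1/\rho'.$$

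For small $\sigma'$ the immersion $k(w)=k'(\sigma'^{-1/m}w)$ equals $\Pi(w^m)$ for $|w|\ge\delta$.

Replace $f_t$ on $\{|z|\le\rho\}$ by $R\circ k\circ w_t$. The two maps agree near $|z|=\rho$, so we obtain smooth immersions of $M$ with the stated bounds. A spin structure on $M$ is determined by its restriction to the complement of a disc, so these immersions induce $S$. ∎

## 5. Correction of the Mean Curvature and of the Conformal Class.

We need the approximation lemma of Kazdan and Warner [KW] in a version with parameters. Let $B=(-\alpha,\alpha)^2$, with coordinates $(x,y)$.

**Proposition 5:** *Let $k_\lambda:B\to(-\alpha,\alpha)$ be jointly continuous in the point of $B$ and in a parameter $\lambda$ from a compact space. For every $\delta>0$ there is a continuous family of diffeomorphisms $\psi_\lambda$ of $B$, isotopic to the identity with compact support, such that $\|x\circ\psi_\lambda-k_\lambda\|_{L^4(B)}<\delta$.*

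**Proof:** Let $\delta_1>0$. Choose finitely many disjoint closed discs $Q_i\subset B$ which cover $B$ up to measure $\delta_1$, and on which every $k_\lambda$ oscillates by less than $\delta_1$. Let $x_i(\lambda)$ be the value of $k_\lambda$ at the centre of $Q_i$. By compactness there is $\delta_2\in(0,\delta_1)$ with $|x_i(\lambda)|\le\alpha-2\delta_2$ for all $i$ and $\lambda$.

Choose disjoint closed intervals $I_i\subset(-\alpha,\alpha)$. There are vector fields $Z_i$ with disjoint compact supports in $B$ such that $Z_i=\partial_x$ on $[-\alpha+\delta_2,\alpha-\delta_2]\times I_i$. Shrinking the discs and moving their centres, we find a compactly supported isotopy whose end $\psi_*$ maps each $Q_i$ into $(-\delta_2,\delta_2)\times I_i$. Put

$$\psi_\lambda=\exp\Big(\sum_ix_i(\lambda)Z_i\Big)\circ\psi_* .$$

On $Q_i$ we have $x\circ\psi_\lambda=x\circ\psi_*+x_i(\lambda)$, which differs from $k_\lambda$ by less than $2\delta_1$. Elsewhere the difference is at most $2\alpha$. The claim follows for small $\delta_1$. ∎

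**Proposition 6:** *Let $H$ be smooth with $H(p)=2$ and $dH(p)\ne0$, and let $\kappa>0$. There are a diffeomorphism $\psi_1$, isotopic to the identity and supported in any given neighbourhood of $p$, and a smooth immersion $F:M\to\mathbb R^3$ inducing $S$, such that*

$$H_F=H\circ\psi_1,\qquad \tau(\mu(F))=\tau(0),\qquad \|\mu(F)\|_\infty<\kappa .$$

**Proof:** Choose coordinates $(x,y)$ centred at $p$ such that $H=2+x$ on a square $B=(-\alpha,\alpha)^2$ inside the given neighbourhood. Let $B'=(-\alpha/4,\alpha/4)^2$. Cutting off $x$ near $p$, we get a function which equals $2$ near $p$, equals $H$ outside $B'$, and differs from $2$ by at most $\alpha/4$ on $B'$. We apply Proposition 4 to this function.

First choose $r\le r_0$, and then $\eta<\alpha/4$, so small that for $|t|\le r$

$$\|\mu-\mu_t\|_\infty<2\eta\quad\Longrightarrow\quad |\tau(\mu)-t|<r\ \text{ and }\ \|\mu\|_\infty<\kappa . \tag{5}$$

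This is possible by (T1). The immersions $f_t$, $|t|\le r$, are now fixed. They satisfy $H_{f_t}=H$ outside $B'$ and $|H_{f_t}-2|\le\alpha/4$ on $B'$.

For small $u\in W^{2,4}(M)\subset C^1(M)$ let $\mathcal H_t(u)\in L^4(M)$ be the mean curvature of $f_t+uN_t$. The map $\mathcal H_t$ is smooth. It and its derivatives depend continuously on $t$ and are uniformly bounded near $u=0$. Its derivative at $0$ is the Fredholm operator

$$\mathcal J_t=\tfrac12\big(\Delta_t+|A_t|^2\big),$$

where $A_t$ is the second fundamental form of $f_t$.

A functional which annihilates the range of $\mathcal J_t$ is given by a Jacobi field. If it also annihilates $C_c^\infty(B')$, the Jacobi field vanishes on $B'$, and hence everywhere by unique continuation. Surjectivity is an open condition and the parameter ball is compact. So there is one finite-dimensional space $W\subset C^\infty_c(B')$ with

$$\operatorname{im}\mathcal J_t+W=L^4(M)\quad\text{for all }|t|\le r.$$

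Let $\pi$ be a bounded projection of $L^4(M)$ with kernel $W$. Then $\pi\mathcal J_t$ maps onto $\operatorname{im}\pi$, and a partition of unity gives right inverses continuous in $t$. By the implicit function theorem, for small $q\in\operatorname{im}\pi$ the equation

$$\pi\big(\mathcal H_t(u)-H_{f_t}\big)=q$$

has a solution $u(t,q)$, continuous in $(t,q)$, with $\|u\|_{W^{2,4}}\le C\|q\|_{L^4}$.

Consider the compact convex set

$$\mathcal K=\{(t,\omega)\in\mathbb R^d\times W:\ |t|\le r,\ \|\omega\|_\infty\le\alpha/4\}.$$

For $(t,\omega)\in\mathcal K$ the function $H_{f_t}+\omega-2$ maps $B$ into $(-\alpha,\alpha)$, and $H_{f_t}+\omega=H$ outside $B$. So for every $\delta>0$, Proposition 5 gives diffeomorphisms $\psi_{t,\omega}$ supported in $B$ with

$$\|H\circ\psi_{t,\omega}-H_{f_t}-\omega\|_{L^4(M)}<\delta .$$

Put $q=\pi(H\circ\psi_{t,\omega}-H_{f_t})$. Since $\pi\omega=0$, we have $\|q\|\le C\delta$. Here and below $C$ does not depend on $\delta$. Define

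$$F_{t,\omega}=f_t+u(t,q)N_t,\qquad \Psi(t,\omega)=H\circ\psi_{t,\omega}-H_{F_{t,\omega}} .$$

By construction $\pi\Psi=0$, so $\Psi$ takes values in $W$. As $\|u\|_{W^{2,4}}\le C\delta$ and all norms on $W$ are equivalent,

$$\|\Psi(t,\omega)-\omega\|_\infty\le C\delta,\qquad \|\mu(F_{t,\omega})-\mu(f_t)\|_\infty\le C\delta .$$

For small $\delta$ it follows from (5) that the continuous map

$$(t,\omega)\longmapsto\big(t-\tau(\mu(F_{t,\omega})),\ \omega-\Psi(t,\omega)\big)$$

sends $\mathcal K$ into itself. By Brouwer's theorem it has a fixed point. At this point $F=F_{t,\omega}$ and $\psi_1=\psi_{t,\omega}$ satisfy the three required conditions.

The function $u\in W^{2,4}\subset C^{1,1/2}$ solves the quasilinear elliptic equation $\mathcal H_t(u)=H\circ\psi_1$, whose data are smooth. So $F$ is smooth. It is regularly homotopic to $f_t$, and therefore induces $S$. ∎

## 6. Two Obstructions in Positive Genus.

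**Proposition 7:** *Let $\gamma\ge1$ and $c\in\mathbb R$. The points of $\mathcal T$ induced by immersions with $H_f\equiv c$ form a set of measure zero.*

**Proof:** There are no closed minimal surfaces in $\mathbb R^3$, so let $c\neq0$. Let $H_f\equiv c$, and let $u$ lie in the kernel of $\mathcal J=\Delta+|A|^2$. We have

$$\mathcal J(1)=|A|^2,\qquad \mathcal J\langle f,N\rangle=-2c .$$

As $\mathcal J$ is self-adjoint, $\int u|A|^2=0=\int u$. The trace-free part $A^\circ$ satisfies $|A^\circ|^2=|A|^2-2c^2$, and so

$$\int_Mu\,|A^\circ|^2=0 .$$

By the Codazzi equation, $A^\circ$ is the real part of a holomorphic quadratic differential. It is non-zero because $\gamma\ge1$. The variation $uN$ changes the metric by $-2uA$. Hence the non-zero covector $A^\circ$ of $\mathcal T$ annihilates the variations of the conformal class caused by all Jacobi fields.

Let $k=\dim\ker\mathcal J$. The small $u\in C^{2,1/2}(M)$ with $H_{f+uN}-c\in\ker\mathcal J$ form a smooth $k$-dimensional manifold $\mathcal Z$. Every immersion near $f$ with mean curvature $c$ equals $f+uN$ for some $u\in\mathcal Z$, up to a reparametrization isotopic to the identity. Suppose that its Jacobi operator also has a $k$-dimensional kernel. This kernel corresponds to a subspace of $T_u\mathcal Z$, and hence to all of $T_u\mathcal Z$. By the first paragraph, $u$ is then a critical point of the smooth map $\mathcal Z\to\mathcal T$. The critical values have measure zero by Sard's theorem.

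The space of smooth immersions is second countable. So for each $k$, countably many such neighbourhoods cover all solutions of nullity $k$. ∎

**Proposition 8:** *Let $\gamma\ge1$. The smooth pairs $(\mu,H)$ which are not of the form $(\mu(f),H_f)$ are dense in the $C^\infty$-topology.*

**Proof:** As in [An], consider the map $f\mapsto(\mu(f),H_f)$ from immersions of class $W^{5,2}$ to $W^{4,2}\times W^{3,2}$. At a smooth $f$, split a variation into its tangential and normal parts. Up to compact operators and bundle isomorphisms, the derivative is the sum of $\bar\partial$ on $TM$ and of $\Delta$. So it is Fredholm of real index $6-6\gamma$. Its kernel contains the six infinitesimal Euclidean motions, so its cokernel has dimension at least $6\gamma>0$.

Let $\mathcal P$ be a separable Banach space of smooth pairs, continuously and densely included in $C^\infty$. If $(\mu(f),H_f)\in\mathcal P$, then $f$ is smooth by elliptic regularity. Since $\mathcal P$ is dense in the target, these $f$ form a separable Banach manifold. Its map to $\mathcal P$ is Fredholm, with cokernels of the same dimension as above. So it has no regular points, and its image is meagre in $\mathcal P$ by the Sard–Smale theorem [Sm]. ∎

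## 7. The Spinor Representation of Closed Surfaces.

Distances on $M$ refer to any fixed Riemannian metric.

**Theorem 1:** *Let $M$ be a closed connected Riemann surface with a spin structure, let $H:M\to\mathbb R$ be smooth and non-constant, and let $\varepsilon>0$. There are a diffeomorphism $\psi$ of $M$ and a smooth conformal immersion $f:M\to\mathbb R^3$ such that*

- *a.) $\psi$ is isotopic to the identity and moves no point by more than $\varepsilon$;*
- *b.) $f$ induces the given spin structure;*
- *c.) $H_f=H\circ\psi$.*

**Proof:** There is a point $p$ with $dH(p)\neq0$ and $H(p)\ne0$. After multiplying $H$ by a constant we may assume $H(p)=2$. Apply Proposition 6 with a neighbourhood of diameter less than $\varepsilon/2$. If $\kappa$ is small, (T2) gives a biholomorphic map $\psi_2:M\to(M,\mu(F))$ which is isotopic to the identity and moves no point by more than $\varepsilon/2$. Put $f=F\circ\psi_2$ and $\psi=\psi_1\circ\psi_2$. ∎

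Since $H\circ\psi\to H$ uniformly as $\varepsilon\to0$, and non-constant smooth functions are dense, we obtain the

**Corollary:** *On a closed connected Riemann surface, every continuous function is a uniform limit of mean curvatures of conformal immersions in any prescribed regular homotopy class. In particular, every such class contains a conformal immersion with $1-\varepsilon<H<1+\varepsilon$.* ∎

We can now state the global form of Theorem 1 of [Fr].

**Theorem 2:** *Let $M$ be a closed connected oriented surface with a spin structure, and let $H:M\to\mathbb R$ be smooth. The following are equivalent.*

1. *Every point of $\mathcal T$ is represented by a metric $g$ for which $(M,g)$ itself has an isometric immersion into $\mathbb R^3$ with mean curvature $H$ and the given spin structure.*
2. *Every point of $\mathcal T$ is represented by a metric for which $D(\varphi)=H\varphi$ has an exact solution with $|\varphi|\equiv1$.*
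3. *Every point of $\mathcal T$ is represented by a metric for which $\nabla_X\varphi=E(X)\cdot\varphi$ has a non-trivial exact solution, with $E$ symmetric and $\operatorname{Tr}(E)=-H$.*
4. *Either $H$ is non-constant, or $M$ is a sphere and $H$ is a non-zero constant.*

**Proof:** For each single metric, the existence statements in 1, 2 and 3 are equivalent by [Fr], Theorem 1 and §4.

If $H$ is non-constant, apply Theorem 1 to a complex structure representing the given point of $\mathcal T$. The immersion $f\circ\psi^{-1}$ has mean curvature $H$, and it induces the same point of $\mathcal T$ and the same spin structure. Non-zero constants on the sphere are realized by round spheres. So 4 implies 1.

Conversely, $H\equiv0$ is never realized on a closed surface, and Proposition 7 excludes the other constants when $\gamma\ge1$. ∎

The hypothesis of Theorem 2 of [Fr] can likewise be met in every conformal class, and without periods.

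**Theorem 3:** *Let $M$ be a closed connected Riemann surface with a spin structure and let $\varepsilon>0$. The conformal class contains a metric $g$ with an eigenspinor*

$$D(\varphi)=\varphi,\qquad 1-\varepsilon<|\varphi|<1+\varepsilon,$$

*which has no zeros and defines an isometric immersion of $(M,|\varphi|^4g)$ itself into $\mathbb R^3$, with mean curvature $|\varphi|^{-2}$.*

**Proof:** By the Corollary there is a conformal immersion $f$ with the given spin structure and with $H_f$ positive and as close to $1$ as we wish. Let $g_f$ be its metric and $\varphi_f$ its solution of $(*)$. Put $g=H_f^2\,g_f$ and $\varphi=H_f^{-1/2}\varphi_f$. Conformal covariance of the Dirac operator gives

$$D_g(\varphi)=H_f^{-3/2}D_{g_f}(\varphi_f)=\varphi .$$

Moreover $|\varphi|^4g=g_f$ and $|\varphi|^{-2}=H_f$. ∎

**Remark 1:** The diffeomorphism in Theorem 1 cannot be omitted in any genus. For $\gamma\ge1$ this follows from Proposition 8, since being non-constant is an open condition on $H$. On the sphere, a conformal immersion satisfies $\int Z(H_f)\,dA_f=0$ for every conformal vector field $Z$ ([AHO]), which excludes the height functions. On the complement of an arbitrarily small disc, however, Proposition 3 a.) with $t=0$ realizes every smooth $H$ conformally, with no diffeomorphism.

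**Remark 2:** We obtain immersions and not embeddings, and $\psi$ is close to the identity only in the $C^0$-topology. In these two respects our result does not contain that of [Xu] for its class of functions on the sphere. We do not determine which conformal classes form the null set of Proposition 7, and we do not treat general non-compact surfaces.
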